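\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\oN}{\overline{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title[Nash adjacency in positive characteristic]{In positive characteristic the generalised Nash problem for the plane is an analytic problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14E18, 14B05, 14G17, 14H20}

\begin{abstract}
The exceptional divisors over a smooth point of a surface are partially ordered by inclusion of the closures of their families of arcs. Over $\CC$ this order is known to be combinatorial. We prove that over an algebraically closed field $k$ of positive characteristic it carries the whole analytic structure: every automorphism of the ordered set is induced by a unique automorphism of the ring $k[[x,y]]$. Hence adjacency of arc families determines the analytic type of every plane curve singularity, up to automorphisms of $k$. We also prove that every normal surface germ over $k$ has two resolutions with the same weighted dual graph and different adjacencies.
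\end{abstract}

\maketitle

\section{Introduction}

Nash~\cite{Na} attached to each exceptional divisor $E$ over a singularity the irreducible family $N_E$ of arcs whose lifting meets $E$. One says that $E$ is {\em adjacent} to $F$, and we write $E\preceq F$, if $N_F$ lies in the Zariski closure $\oN_E$. For surfaces, the Nash problem asks whether there are adjacencies between distinct components of the exceptional divisor of the minimal resolution. The {\em generalised Nash problem}, formulated by Ishii~\cite{Is}, asks for the relation $\preceq$ on all divisors. It is already subtle over a smooth point of a surface, where Ishii showed that $\preceq$ is strictly stronger than the inequality of valuations.

In characteristic $0$ the basic structural fact is that adjacency on surfaces is topological. Building on the wedges of Lejeune-Jalabert~\cite{Le} and on the Curve Selection Lemma of Reguera~\cite{Re}, Fern\'andez de Bobadilla~\cite{Bo} proved that the adjacencies among the exceptional components of a resolution of a normal surface singularity depend only on its weighted dual graph. Soon afterwards the Nash problem for surfaces was solved in characteristic $0$ by Fern\'andez de Bobadilla and Pe Pereira~\cite{BP}; see \cite{IK},~\cite{dF} and~\cite{dFD} for the situation in higher dimension. With the methods of~\cite{Bo}, Fern\'andez de Bobadilla, Pe Pereira and Popescu-Pampu~\cite{BPP} showed that the adjacency of two divisors over $(\CC^2,O)$ is a combinatorial property of the pair.

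These invariance theorems rest on changing the complex structure of a branched cover, an operation with no counterpart in positive characteristic. Wedges are known to behave differently there: de Fernex and Wang~\cite{dFW} solved the Nash problem for rational double points in all characteristics, and observed that it is no longer equivalent to the problem of lifting wedges. In this paper we ask how much analytic information adjacency contains in positive characteristic. For the plane we find that it contains all of it.

Let $k$ be an algebraically closed field of characteristic $p>0$, let $R=k[[x,y]]$, and let $\calE$ be the set of prime exceptional divisors of all compositions of point blow ups of $\operatorname{Spec}R$. Our main result is the following (see Theorem~\ref{main}).

\medskip
\textbf{Theorem A.}
{\em Every automorphism of the partially ordered set $(\calE,\preceq)$ is induced by a unique automorphism of the ring $R$. That is,
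\[\Aut(\calE,\preceq)=\Aut(k[[x,y]]).\]}

The automorphism is only assumed to preserve the order, and not multiplicities, dual graphs or any topology. The ring automorphisms are not required to be $k$-linear, since the automorphisms of $k$ obviously preserve adjacency.

Over $\CC$ the situation is the opposite one. By~\cite{BPP}, every permutation of the infinitely near points which respects their natural ordering and the proximity relation preserves adjacency. Such a permutation may move the free points of each exceptional line arbitrarily, and any two equisingular curves are related by one.

For a reduced formal plane curve $C$, let $\calE(C)$ be the set of divisors $E$ such that $\oN_E$ contains a primitive parametrisation of a branch of $C$.

\medskip
\textbf{Corollary B.}
{\em Let $C$ and $C'$ be reduced formal plane curves over $k$. The following are equivalent:
\begin{enumerate}
\item An automorphism of $(\calE,\preceq)$ takes $\calE(C)$ onto $\calE(C')$.
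\item An automorphism of the ring $k[[x,y]]$ takes $C$ to $C'$.
\end{enumerate}}

The wedges used in the proof also show that the combinatorial invariance of adjacency fails for {\em every} normal surface germ in positive characteristic.

\medskip
\textbf{Theorem C.}
{\em Let $(X,O)$ be a germ of normal algebraic surface over $k$. There are two good resolutions $Y_1$, $Y_2$ of $(X,O)$, exceptional components $F_i$, $G_i$ of $Y_i$, and an isomorphism of weighted dual graphs taking $(F_1,G_1)$ to $(F_2,G_2)$, such that $F_1$ is adjacent to $G_1$ and $F_2$ is not adjacent to $G_2$.}
\medskip

The divisors in Theorem C are not essential, so it says nothing about the bijectivity of the Nash map. We have not been able to extend Theorem A to singular surfaces. In particular we do not know whether adjacency determines the complete local ring of a normal surface singularity whose exceptional curves are rational.

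We now describe the proof. In Section~\ref{branches} we show that an automorphism $\phi$ of $(\calE,\preceq)$ permutes the formal branches and preserves their multiplicities.

The characteristic enters in Section~\ref{cusps}. Let $q$ be a power of $p$, and consider the cusp $(u,v)=(t^q,t^{q+1})$. Along a limit of arcs close to this cusp the function $u$ is a $q$-th power to high order, and in a large range this is the only condition on the limit. An explicit wedge distinguishes this cusp from all the equisingular branches which are not isomorphic to it. It follows that $\phi$ acts, with a precision that grows with $q$, on the smooth fibrations $u=\mathrm{const}$.

In Section~\ref{fibrations} we prove that this action respects the curves along which two fibrations are tangent. The fibrations defined by $y+xf^p$ and $y+xg^p$ are tangent along $(f-g)^p=0$, and so the order detects subtraction in $R$. We deduce that $\phi$ acts on the lattice of ideals.

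In Section~\ref{rigidity} we conclude by the fundamental theorem of projective geometry over Artin rings~\cite{OS}. Projective geometry plays a similar role in the reconstruction theorems of~\cite{BT} and~\cite{KLOS}. Corollary B and Theorem C are proved in Section~\ref{applications}.

\section{Terminology}

We keep the notation $k$, $p$, $R$, $\calE$, and denote by $\mm$ the maximal ideal of $R$. A {\em coordinate} is an element of $\mm\setminus\mm^2$. The letter $q$ always denotes a power of $p$ greater than $1$. For branches and infinitely near points in positive characteristic we refer to~\cite{Ca}.

An {\em arc} $\xi$ is a local $k$-homomorphism $R\to k[[t]]$, $f\mapsto f(\xi)$. We put
\[\xi\cdot f:=\ord f(\xi),\qquad m(\xi):=\min(\xi\cdot x,\xi\cdot y).\]
The set of arcs $\calX_\infty=(tk[[t]])^2$ has the Zariski topology defined by the polynomials in the coefficients. A {\em cylinder} is a union of congruence classes modulo $t^L$, for some $L$; its closure is a cylinder with the same $L$. These notions do not depend on the formal coordinates. The families of arcs that we compare are constructible cylinders, so nothing is lost by working with $k$-points. We only need {\em wedges} of a simple kind: families of arcs $\xi_s$, $s\in k$, whose coefficients are polynomials in $s$. A closed set containing $\xi_s$ for almost all $s$ contains $\xi_0$.

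A {\em branch} is an irreducible formal curve. We identify it with any of its primitive parametrisations, and write $\xi\cdot\gamma$ for the order along $\xi$ of an equation of the branch $\gamma$.

A divisor $E\in\calE$ is created by blowing up a sequence of points $O_1,\dots,O_n$, where $O_1$ is the origin and each point is in the first neighbourhood of the previous one. We call them the {\em points of $E$}. Let $\dot N_E$ be the set of arcs whose lifting to the resulting surface is transverse to $E$ at a smooth point of the exceptional divisor. It is a cylinder invariant under reparametrisation, and its closure is $\oN_E$. The liftings of its arcs have multiplicities
\[m_1(E)\geq\dots\geq m_n(E)=1\]
at the points of $E$, and we put $m(E):=m_1(E)$. The valuation of $E$ is given by Noether's formula $\nu_E(f)=\sum_i m_i(E)m_i(f)$, where $m_i(f)$ is the multiplicity at $O_i$ of the strict transform of $f$.

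Every $\xi\in\oN_E$ satisfies the closed condition $\xi\cdot f\geq\nu_E(f)$, with equality for general $\xi$. Thus $E\preceq F$ implies $\nu_E\leq\nu_F$, and $\preceq$ is a partial order. An arc passing through $O_n$ lies in $\oN_E$: add $s$ times a general linear term to its lifting. Hence $E\preceq F$ whenever the points of $E$ form an initial segment of the points of $F$.

\begin{definition}
Let $\gamma$ be a branch. We denote by $E_n(\gamma)$ the divisor whose points are the first $n$ infinitely near points of $\gamma$. For $M\geq1$ we let $T_M(\gamma)$ be the set of arcs congruent modulo $t^M$ to a primitive parametrisation of $\gamma$, and $Z_M(\gamma)$ its closure.
\end{definition}

\begin{lema}\label{tubes}
For each branch $\gamma$ there is a positive integer $c$ such that:
\begin{enumerate}
\item $T_{n+c}(\gamma)\subset\dot N_{E_n(\gamma)}\subset T_{n-c}(\gamma)$ for all large $n$.
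\item A non-constant arc $\xi$ with $\xi\cdot\gamma\geq M+c\,m(\xi)$ is congruent modulo $t^M$ to $\gamma(\psi)$, for some $\psi\in tk[[t]]$.
\item Every arc congruent modulo $t^M$ to some $\gamma(\psi)$ lies in $Z_M(\gamma)$, and every $\xi\in Z_M(\gamma)$ satisfies $\xi\cdot\gamma\geq M$.
\end{enumerate}
\end{lema}
\begin{proof}
Choose $l$ with $\gamma\in\dot N_{E_l(\gamma)}$, and let $P$ be the $(l+1)$-th point of $\gamma$. Take formal coordinates $(a,b)$ at $P$ in which $E_l(\gamma)$ is $a=0$ and the strict transform of $\gamma$ is $b=0$. For $j\geq1$, the set $\dot N_{E_{l+j}(\gamma)}$ consists of the arcs whose lifting passes through $P$ with $\ord a=1$ and $\ord b\geq j$. This gives the second inclusion in (1). The first follows because each of the first $l$ blow ups lowers the order of a congruence with $\gamma$ by at most $m(\gamma)$.

If the lifting of $\xi$ does not pass through $P$, then $\xi\cdot\gamma\leq l\,m(\gamma)m(\xi)$ by Noether's formula. If it does, then $\xi\cdot\gamma=\nu_{E_l(\gamma)}(\gamma)\ord a+\ord b$ with $\ord a\leq m(\xi)$. Replacing $b(\xi)$ by $0$ we obtain (2).

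For (3) use the wedge $\gamma(\psi+st)+\xi-\gamma(\psi)$, and note that $\xi\cdot\gamma\geq M$ is a closed condition.
\end{proof}

Since $\oN_E$ is a cylinder invariant under reparametrisation, part (1) shows that for any branch $\beta$
\begin{equation}\label{member}
\beta\in\oN_E\iff E\preceq E_n(\beta)\text{ for all large }n.
\end{equation}

\begin{lema}\label{primitive}
For every $L$, every arc is congruent modulo $t^L$ to a branch.
\end{lema}
\begin{proof}
We may assume $x(t)\neq0$. The finite extension $k((x(t)))\subset k((t))$ is generated by $t$, so it has finitely many intermediate fields. No proper one contains the affine space $y(t)+t^Lk[[t]]$. As $k$ is infinite, some element of this space generates the extension.
\end{proof}

\section{Branches and the adjacency order}\label{branches}

From now until the end of Section~\ref{rigidity}, $\phi$ is an automorphism of $(\calE,\preceq)$. Everything we prove about $\phi$ applies also to $\phi^{-1}$.

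\begin{lema}\label{smooth}
There is a permutation $\lambda\mapsto\phi\lambda$ of the smooth branches such that $\phi E_n(\lambda)=E_n(\phi\lambda)$ for all $n$. Moreover $m(\phi F)=m(F)$ for all $F\in\calE$.
\end{lema}
\begin{proof}
If $\lambda$ is smooth, then $\oN_{E_n(\lambda)}=\{\xi:\xi\cdot\lambda\geq n\}$. Hence
\begin{equation}\label{smoothcontact}
E_n(\lambda)\preceq F\iff\nu_F(\lambda)\geq n.
\end{equation}
The divisors with $m(F)=1$ are the $E_n(\lambda)$ with $\lambda$ smooth. A divisor below $E_n(\lambda)$ has multiplicity $1$, so it is some $E_j(\lambda')$. By (\ref{smoothcontact}) we have $j\leq\min(n,\lambda\cdot\lambda')$, and it is $E_j(\lambda)$. On the other hand, a divisor of multiplicity at least $2$ lies above the infinitely many divisors $E_2(\lambda)$.

So $\phi$ preserves the set of divisors of multiplicity $1$. These form a rooted tree whose infinite paths are the smooth branches, which gives the first assertion. By (\ref{smoothcontact}) we have $\nu_{\phi F}(\phi\lambda)=\nu_F(\lambda)$, and $m(F)$ is the minimum of these numbers.
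\end{proof}

The next lemma is a form of the usual description of monotone limits of plane valuations (compare~\cite{FJ}). Its proof uses the following observation.

\smallskip
$(*)$ {\em Let $F\preceq F'$ have the same first $j$ points, with the same multiplicities. If $F$ has a $(j+1)$-th point, then it is also a point of $F'$, and $m_{j+1}(F')\geq m_{j+1}(F)$.}
\smallskip

To see this, take a branch $g$ transverse to the exceptional line of that point at a general point of the line, and expand $\nu_F(g)\leq\nu_{F'}(g)$ by Noether's formula.

\begin{lema}\label{chains}
Let $F_1\prec F_2\prec\cdots$ be an infinite chain of divisors of the same multiplicity $m$. There are a branch $\delta$ and an integer $\mu\geq1$ with the following property: for each $j$ and all large $n$, the first $j$ points of $F_n$ are those of $\delta$, and the multiplicities of $F_n$ at them are $\mu$ times those of $\delta$.
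\end{lema}
\begin{proof}
Suppose that the first $j$ points of $F_n$ and their multiplicities are constant for large $n$. Since the $F_n$ are distinct, almost all of them have a $(j+1)$-th point. By $(*)$ this point is eventually constant and its multiplicity is non-decreasing. Being bounded by $m$, the multiplicity is eventually constant too. By induction we get an infinite sequence of points $O_j$, with multiplicities $m_1\geq m_2\geq\cdots$ which satisfy the proximity equalities. Let $\mu\geq1$ be their eventual value.

Each $O_i$ has at most $m_i/\mu$ points of the sequence proximate to it, hence only one when $i$ is large. Thus almost all the $O_j$ are free, and they are the points of a branch $\delta$. The proximity equalities show, by descending induction, that $m_j$ is $\mu$ times the multiplicity of $\delta$ at $O_j$.
\end{proof}

\begin{prop}\label{action}
There is a permutation $\gamma\mapsto\phi\gamma$ of the set of all branches such that, for each $\gamma$, we have $\phi E_n(\gamma)=E_{n+c}(\phi\gamma)$ for some $c\in\ZZ$ and all large $n$. For every branch $\beta$ and every $E\in\calE$,
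\[\beta\in\oN_E\iff\phi\beta\in\oN_{\phi E}.\]
The permutation preserves multiplicities, intersection numbers with smooth branches, and tangency.
\end{prop}
\begin{proof}
By Lemma~\ref{smooth} the divisors $F_n:=\phi E_n(\gamma)$ have multiplicity $m(\gamma)$ for large $n$. Let $(\delta,\mu)$ be the limit of this chain given by Lemma~\ref{chains}, and let $(\epsilon,\mu')$ be the limit of $G_j:=\phi^{-1}E_j(\delta)$. Then $m(\gamma)=\mu\mu'm(\epsilon)$.

For each $j$ and large $n$ we have $E_j(\delta)\preceq F_n$, that is, $G_j\preceq E_n(\gamma)$. So $\gamma\in\oN_{G_j}$, and $\gamma\cdot\epsilon\geq\nu_{G_j}(\epsilon)$, which tends to infinity. Therefore $\epsilon=\gamma$ and $\mu=\mu'=1$.

Choose a point of $\delta$ at which $\delta$ has multiplicity $1$. For large $n$, the divisor $F_n$ has the points and multiplicities of $\delta$ up to that point, and multiplicity $1$ from there on. By $(*)$ its points form an initial segment of those of every later $F_{n'}$. Hence $F_n=E_{a_n}(\delta)$ for some $a_n$, and similarly $G_j=E_{b_j}(\gamma)$ for large $j$. So $\phi$ is an increasing bijection between tails of the two sequences, and $a_n-n$ is eventually constant. Put $\phi\gamma:=\delta$. The same construction for $\phi^{-1}$ gives the inverse map.

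The displayed equivalence follows from (\ref{member}). For $E=E_n(\lambda)$ with $\lambda$ smooth, it gives $\phi\beta\cdot\phi\lambda=\beta\cdot\lambda$. These numbers determine multiplicities and tangency.
\end{proof}

\begin{cor}\label{transfer}
For each branch $\gamma$ there is a positive integer $c$ such that, for all branches $\beta$ and all $M\geq1$,
\[\beta\in Z_{M+c}(\gamma)\ \Longrightarrow\ \phi\beta\in Z_M(\phi\gamma),
\qquad\quad \phi\beta\cdot\phi\gamma\geq\beta\cdot\gamma-c\,m(\beta).\]
\end{cor}
\begin{proof}
The implication follows from Proposition~\ref{action} and Lemma~\ref{tubes}~(1). Combined with Lemma~\ref{tubes}~(2) and~(3) it gives the inequality, after enlarging $c$.
\end{proof}

\section{Wedges at wild cusps}\label{cusps}

For $a\in k[[t]]$, let $\ord_qa$ be the least exponent not divisible by $q$ that appears in $a$, or $\infty$ if there is none. It is the supremum of $\ord(a-b^q)$ over $b\in k[[t]]$, so it is invariant under reparametrisation.

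\begin{definition}
A {\em $q$-cusp} is a branch of multiplicity $q$ which has intersection number $q+1$ with some smooth branch. It is {\em monomial} if it has the parametrisation $(t^q,t^{q+1})$ in some system of formal coordinates.
\end{definition}

\subsection{Monomial cusps}

\begin{lema}\label{monomial}
Let $\gamma$ be the branch $(t^q,t^{q+1})$ in coordinates $(u,v)$, and let $\xi$ be a non-constant arc.
\begin{enumerate}
\item If $\xi\in Z_M(\gamma)$, then $\ord_qu(\xi)\geq M$.
\item The converse holds if $m(\xi)\geq q+2$ and $M\leq q\,(m(\xi)-q)$.
\end{enumerate}
\end{lema}
\begin{proof}
The condition in (1) is closed and holds on $T_M(\gamma)$.

For (2), put $m=m(\xi)$ and let $\psi^q$ be the sum of the terms of $u(\xi)$ with exponent divisible by $q$. Then $\ord\psi\geq2$, and $\alpha:=v(\xi)-\psi^{q+1}$ has order at least $m$. Put $\psi_s:=\psi+st$ and consider the wedge
\[\xi_s:=\bigl(u(\xi)+s^qt^q,\ \psi_s^{q+1}+\alpha\bigr),\]
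for which $\xi_0=\xi$. For $s\neq0$ the series $\psi_s$ has order $1$, and since $q+1$ is prime to $p$ we may define
\[\chi:=\psi_s\,\bigl(1+\alpha/\psi_s^{q+1}\bigr)^{1/(q+1)}.\]
Then $\chi^{q+1}=v(\xi_s)$ and $\ord(\chi-\psi_s)\geq m-q$. Raising to the $q$-th power we get $\chi^q\equiv\psi_s^q\equiv u(\xi_s)$ modulo $t^M$. Thus $\xi_s\equiv\gamma(\chi)$ modulo $t^M$, and $\xi_s\in T_M(\gamma)$.
\end{proof}

\subsection{Non-monomial cusps}

\begin{lema}\label{nonmonomial}
Let $\gamma$ be a $q$-cusp which is not monomial. For every $c>0$ there are an integer $M$ and a branch $\beta\in Z_M(\gamma)$, tangent to $\gamma$, whose multiplicity is smaller than $M-c$ and not divisible by $q$.
\end{lema}
\begin{proof}
Choose coordinates and a parameter so that $\gamma=(x(t),t^{q+1})$ with $\ord x(t)=q$. The powers $t^{(q+1)i}$, $0\leq i<q$, form a basis of $k((t))$ over $k((t^q))$. Hence
\[x(t)=A(t^q,t^{q+1}),\qquad A(T,y)=\sum_{i=0}^{q-1}a_i(T)y^i,\quad a_i\in k((T)),\]
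and $a_0$ has order $1$. If no $a_i$ had a pole, the Implicit Function Theorem would solve $x=A(T,y)$ as $T=u(x,y)$, and $\gamma$ would be $(t^q,t^{q+1})$ in the coordinates $(u,y)$. So some $a_i$ has a pole. Write
\[A(t^q,t^{q+1}+Z)=\sum_{j=0}^{q-1}b_j(t)Z^j.\]
Then some $b_j\in k((t))$ has a pole as well. Let $b_r=\theta t^{-d}+\cdots$, with $d>0$ and $\theta\in k^*$, be the first one. Since $b_0=x(t)$, we have $0<r<q$.

For large $N$, put $\psi:=s^rt$ and $\alpha:=s^dt^N$, and define
\[\xi_s=(x_s,y_s):=\Bigl(\sum_{j=0}^rb_j(\psi)\alpha^j,\ \psi^{q+1}+\alpha\Bigr).\]
The coefficients are polynomials in $s$, and $\xi_0=(\theta t^{rN-d},0)$.

Fix $s\neq0$. As in the previous proof, there is a series $\chi$ with $\chi^{q+1}=y_s$ and $\ord(\chi-\psi)=N-q$. Both $\chi$ and $\psi$ have order $1$, and the $a_i$ and $b_j$ are finitely many fixed Laurent series. So there is a constant $C$, independent of $N$ and $s$, such that
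\[\ord\bigl(A(\chi^q,y_s)-A(\psi^q,y_s)\bigr)\geq qN-C,\qquad
\ord\sum_{j>r}b_j(\psi)\alpha^j\geq(r+1)N-C.\]
Put $M:=(r+1)N-C$. As $r+1\leq q$, we have modulo $t^M$
\[x(\chi)=A(\chi^q,y_s)\equiv A(\psi^q,y_s)=\sum_{j=0}^{q-1}b_j(\psi)\alpha^j\equiv x_s.\]
So $\xi_s\in T_M(\gamma)$ for $s\neq0$, and therefore $\xi_0\in Z_M(\gamma)$.

Since $q$ does not divide $r$, there are arbitrarily large $N$ for which $q$ does not divide $m:=rN-d$. Moreover $M-m=N+d-C$ exceeds $c$ for large $N$. Take $\beta=(\theta t^m,t^L)$, with $L\geq M$ prime to $m$.
\end{proof}

\subsection{The action on coordinates}

For a branch $\beta$ and a coordinate $u$ we define
\[D_q(\beta,u):=\min\bigl(\ord_qu(\beta),\ q\,m(\beta)\bigr).\]

\begin{prop}\label{coordinates}
For each $q$ and each coordinate $u$ there are a coordinate $u'$ and a constant $c$ such that, for all branches $\beta$,
\[|D_q(\phi\beta,u')-D_q(\beta,u)|\leq c.\]
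\end{prop}
\begin{proof}
Complete $u$ to a coordinate system $(u,v)$ and let $\gamma=(t^q,t^{q+1})$. By Proposition~\ref{action}, $\phi\gamma$ is a $q$-cusp. Let $c$ be a constant valid in Corollary~\ref{transfer} both for $(\phi,\gamma)$ and for $(\phi^{-1},\phi\gamma)$.

We claim that $\phi\gamma$ is monomial. Otherwise we apply $\phi^{-1}$ to the branch given by Lemma~\ref{nonmonomial}. We obtain a branch $\beta\in Z_{M-c}(\gamma)$, tangent to $\gamma$, whose multiplicity $m<M-c$ is not divisible by $q$. The tangent of $\gamma$ is $v=0$, so $u(\beta)$ has order $m$. Then $\ord_qu(\beta)=m$, contradicting Lemma~\ref{monomial}~(1).

Thus $\phi\gamma=(t^q,t^{q+1})$ in some coordinates $(u',v')$. Let $\beta$ be a branch and put $M=D_q(\beta,u)-q^2$. If $M>q+c$, then $m(\beta)\geq q+2$, and $\beta\in Z_M(\gamma)$ by Lemma~\ref{monomial}~(2). Hence $\phi\beta\in Z_{M-c}(\phi\gamma)$, and $\ord_qu'(\phi\beta)\geq M-c$ by Lemma~\ref{monomial}~(1). Since $m(\phi\beta)=m(\beta)$, in all cases
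\[D_q(\phi\beta,u')\geq D_q(\beta,u)-q^2-q-c.\]
The opposite estimate follows by symmetry.
\end{proof}

\section{Tangency of fibrations}\label{fibrations}

For $f\in R$ put
\[u_f:=y+xf^p.\]
Each pair $(x,u_g)$ is a coordinate system, and in it $\partial u_f/\partial x=(f-g)^p$. Fix $q$, and choose coordinates $x'$ and $u_f'$ associated with $x$ and $u_f$ by Proposition~\ref{coordinates}.

\begin{lema}
For each $g\in R$ the pair $(x',u_g')$ is a coordinate system.
\end{lema}
\begin{proof}
Let $\beta$ be the branch $(x,u_g)=(t^m,t^{qm+1})$, with $m$ large and prime to $p$. Then $\phi\beta$ has multiplicity $m$, and for a constant $c$ independent of $m$,
\[\ord_qx'(\phi\beta)\leq m+c,\qquad\ord_qu_g'(\phi\beta)\geq qm-c.\]
If $x'$ belonged to $ku_g'+\mm^2$, we would have $\ord_qx'(\phi\beta)\geq\min(qm-c,2m)$. This is impossible for large $m$.
\end{proof}

Put $y':=u_0'$. In the coordinates $(x',y')$ the series $\partial u_f'/\partial y'$ is a unit, so we may define a map of sets $\Phi_q:R\to R$ by
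\[\Phi_q(f):=\frac{\partial u_f'/\partial x'}{\partial u_f'/\partial y'}.\]
By the chain rule, the derivative of $u_f'$ with respect to $x'$ {\em in the coordinates $(x',u_g')$} is a unit times $\Phi_q(f)-\Phi_q(g)$. The next lemma shows that such derivatives are detected by $\ord_q$.

\begin{lema}\label{taylor}
Let $(x,u)$ be a coordinate system and $H\in R$. Let $\xi$ be an arc with $\ord_qx(\xi)=N<\infty$ and $\ord_qu(\xi)\geq N+L$, where $0\leq L\leq N$. Then
\[\min\bigl(\ord_qH(\xi)-N,\ L\bigr)=\min\bigl(\xi\cdot\partial H/\partial x,\ L\bigr).\]
\end{lema}
\begin{proof}
Write $x(\xi)=a+\Delta$ and $u(\xi)=b+\Delta'$, where $a,b\in k[[t^q]]$ and no exponent of $\Delta$ or $\Delta'$ is divisible by $q$. With $H_x=\partial H/\partial x$,
\[H(\xi)\equiv H(a,b)+H_x(a,b)\,\Delta\pmod{t^{N+L}}.\]
Both $H(a,b)$ and $H_x(a,b)$ lie in $k[[t^q]]$, so no exponent of $H_x(a,b)\Delta$ is divisible by $q$. Finally, $H_x(a,b)\equiv H_x(\xi)$ modulo $t^N$.
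\end{proof}

\begin{prop}\label{tangency}
For all $f,g\in R$ and every branch $\delta$ we have, in $\NN\cup\{\infty\}$,
\[\lim_{q\to\infty}\ \phi\delta\cdot\bigl(\Phi_q(f)-\Phi_q(g)\bigr)=\delta\cdot(f-g)^p.\]
\end{prop}
\begin{proof}
Put $J=(f-g)^p$ and $J_q=\Phi_q(f)-\Phi_q(g)$. Fix an integer $\kappa$, large in terms of $\delta$, and fix $q\geq3\kappa$. For a large multiple $n$ of $q$ put $N=\kappa n+1$. By Lemma~\ref{primitive} there is a branch $\beta$ such that, in the coordinates $(x,u_g)$,
\[\beta\equiv\delta(t^n)+(t^N,0)\pmod{t^{2N}}.\]
It satisfies
\[m(\beta)=n\,m(\delta),\qquad\ord_qx(\beta)=N,\qquad\ord_qu_g(\beta)\geq2N,\qquad2N\leq q\,m(\beta).\]
Below, $O(1)$ denotes a quantity which stays bounded as $n\to\infty$.

Lemma~\ref{taylor}, with $H=u_f$ and $L=N$, gives
\[\min\bigl(\ord_qu_f(\beta)-N,N\bigr)=\min(\beta\cdot J,N)=\min\bigl(n\,(\delta\cdot J),N\bigr).\]
By Proposition~\ref{coordinates} there is $c$, independent of $n$, such that
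\[|\ord_qx'(\phi\beta)-N|\leq c,\qquad\ord_qu_g'(\phi\beta)\geq2N-c,\]
and such that $\min(\ord_qu_f'(\phi\beta),2N)$ and $\min(\ord_qu_f(\beta),2N)$ differ by at most $c$. Apply Lemma~\ref{taylor} to $\phi\beta$ in the coordinates $(x',u_g')$, with $H=u_f'$ and $L=N-2c$. We obtain
\begin{equation}\label{first}
\min(\phi\beta\cdot J_q,N)=\min\bigl(n\,(\delta\cdot J),N\bigr)+O(1).
\end{equation}

On the other hand $\beta\cdot\delta\geq N$. By Corollary~\ref{transfer} and Lemma~\ref{tubes}~(2), there is an integer $c_0$, depending on $\delta$ but not on $\kappa$, $q$ or $n$, such that
\[\phi\beta\equiv(\phi\delta)(\psi)\pmod{t^{(\kappa-c_0)n}}\]
for some $\psi\in tk[[t]]$. We may assume $\kappa-c_0>m(\delta)$. Then comparing multiplicities gives $\ord\psi=n$, and hence
\begin{equation}\label{second}
\min\bigl(\phi\beta\cdot J_q,(\kappa-c_0)n\bigr)=n\min(\phi\delta\cdot J_q,\kappa-c_0).
\end{equation}
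Combine (\ref{first}) and (\ref{second}), divide by $n$, and let $n\to\infty$. The result is
\[\min(\phi\delta\cdot J_q,\kappa-c_0)=\min(\delta\cdot J,\kappa-c_0)\qquad\text{for all }q\geq3\kappa.\]
As $\kappa$ is arbitrarily large, the proposition follows.
\end{proof}

Extend $\phi$ additively to all formal curves. For $f\in R\setminus\{0\}$ let $\bar f$ be an equation of the image of the divisor of $f$, and put $\bar0=0$. The element $\bar f$ is defined up to a unit, and $\overline{fg}=\bar f\bar g$ up to a unit.

\begin{lema}\label{convergence}
Let $f,g\in R$ and $n\geq1$. For all large $q$, the elements $\Phi_q(g+f)-\Phi_q(g)$ and $\bar f^{\,p}$ generate the same ideal of $R/\mm^n$.
\end{lema}
\begin{proof}
Denote these elements by $J_q$ and $G$. The case $f=0$ is trivial, and the case of a unit follows at once from Proposition~\ref{tangency}. Otherwise let $e>0$ be the multiplicity of $G$. Choose a smooth branch $\lambda$ transverse to $f$, and coordinates $(x,y)$ in which $\phi\lambda$ is $x=0$. By Propositions~\ref{action} and~\ref{tangency}, $\phi\lambda\cdot G=e$, and $\phi\lambda\cdot J_q=e$ for large $q$. Multiplying by units, we may assume that $G$ and $J_q$ are Weierstrass polynomials of degree $e$ in $y$.

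Let $K$ be an algebraic closure of $k((x))$, with $\ord x=1$. An element $\eta\in K$ of order at least $1$ defines a branch $\epsilon$, and $\epsilon\cdot H=m(\epsilon)\ord H(x,\eta)$ for all $H\in R$. Corollary~\ref{transfer}, applied to $\phi^{-1}$ and the branches of $G$, gives a constant $C$ independent of $\eta$ such that
\[\phi^{-1}\epsilon\cdot f^p\geq\epsilon\cdot G-C\,m(\epsilon).\]
By Proposition~\ref{tangency}, for each such $\eta$ which is not a root of $G$,
\begin{equation}\label{values}
\ord J_q(x,\eta)\geq\ord G(x,\eta)-C\qquad\text{for all large }q.
\end{equation}

Let $\rho_1,\dots,\rho_e\in K$ be the roots of $G$, repeated according to their multiplicities. They have order at least $1$. Take an integer $l\geq n+C$ greater than all the finite values $\ord(\rho_i-\rho_j)$, and distinct elements $\theta_1,\dots,\theta_e\in k^*$. The points $\eta_i:=\rho_i+\theta_ix^l$ are distinct, and
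\[\ord G(x,\eta_i)=l+\sum_{j\neq i}\ord(\eta_i-\eta_j).\]
Since $J_q-G$ has degree less than $e$ in $y$, Lagrange interpolation gives
\[J_q-G=\sum_{i=1}^e(J_q-G)(x,\eta_i)\prod_{j\neq i}\frac{y-\eta_j}{\eta_i-\eta_j}.\]
By (\ref{values}), for large $q$ all its coefficients have order at least $l-C\geq n$.
\end{proof}

\begin{prop}\label{ideals}
If $f\in(g_1,\dots,g_r)$, then $\bar f\in(\bar g_1,\dots,\bar g_r)$.
\end{prop}
\begin{proof}
By multiplicativity we may assume $f=g_1+\dots+g_r$. Put $h_0=0$ and $h_i=g_1+\dots+g_i$. Then
\[\Phi_q(f)-\Phi_q(0)=\sum_{i=1}^r\bigl(\Phi_q(h_i)-\Phi_q(h_{i-1})\bigr).\]
By Lemma~\ref{convergence} we have $\bar f^{\,p}\in(\bar g_1^{\,p},\dots,\bar g_r^{\,p})+\mm^n$ for all $n$. By Krull's Intersection Theorem, $\bar f^{\,p}=\sum_ia_i\bar g_i^{\,p}$ with $a_i\in R$. Apply an $R^p$-linear retraction of $R$ onto $R^p=k[[x^p,y^p]]$ and take $p$-th roots.
\end{proof}

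\section{Rigidity of the adjacency order}\label{rigidity}

We use the following form of the fundamental theorem of projective geometry. For a free module $V$, let $P(V)$ be the set of its free direct summands of rank $1$.

\begin{theo}[Ojanguren and Sridharan~\cite{OS}]\label{ftpg}
Let $V$ and $W$ be free modules of finite rank at least $3$ over commutative rings $A$ and $B$. Let $\alpha:P(V)\to P(W)$ be a bijection such that $L_1\subset L_2+L_3$ if and only if $\alpha L_1\subset\alpha L_2+\alpha L_3$. Then there are a ring isomorphism $\tau:A\to B$ and a $\tau$-semilinear isomorphism $\Psi:V\to W$ which induces $\alpha$.
\end{theo}

\begin{lema}\label{unique}
An automorphism $\tau$ of the ring $R/\mm^{3j}$ which fixes every principal ideal induces the identity on $R/\mm^j$.
\end{lema}
\begin{proof}
Put $X=x^j$, $Y=y^j$ and $I=(X,Y)$. Then $\mm^{3j}\subset I^2$, and $I/I^2$ is free over $R/I$ with basis $X,Y$. There are units $a,b$ with $\tau X=aX$ and $\tau Y=bY$. For each $h$ there is a unit $c_h$ such that
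\[aX+\tau(h)\,bY=\tau(X+hY)=c_h(X+hY).\]
Hence $c_h\equiv a$ and $\tau(h)b\equiv ah$ modulo $I$. Taking $h=1$ gives $a\equiv b$. So $\tau(h)\equiv h$ modulo $I$, which is contained in $\mm^j$.
\end{proof}

A ring automorphism $\sigma$ of $R$ preserves $\mm$ and the subfield $k=\bigcap_eR^{p^e}$. Let $\sigma_0$ be the automorphism of $k[[t]]$ which acts as $\sigma$ on coefficients. Then $\xi\mapsto\sigma_0\circ\xi\circ\sigma^{-1}$ is a homeomorphism of $\calX_\infty$. It takes $\dot N_E$ to $\dot N_{\sigma E}$, where $\nu_{\sigma E}=\nu_E\circ\sigma^{-1}$, and it takes the branch $f=0$ to the branch $\sigma(f)=0$. So $\Aut(R)$ acts on $(\calE,\preceq)$. We can now prove Theorem A.

\begin{theo}\label{main}
The homomorphism $\Aut(R)\to\Aut(\calE,\preceq)$ is bijective.
\end{theo}
\begin{proof}
An element of the kernel fixes every branch, hence every principal ideal. It is the identity by Lemma~\ref{unique}. We show that $\phi$ is in the image.

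\textsc{Step 1.} For an ideal $I\subset R$, let $\bar I$ be the ideal generated by the $\bar f$ with $f\in I$. By Proposition~\ref{ideals}, if $I=(g_1,\dots,g_r)$ then $\bar I=(\bar g_1,\dots,\bar g_r)$. The same construction for $\phi^{-1}$ gives an inverse. Thus $I\mapsto\bar I$ is an automorphism of the lattice of ideals. It preserves products and principal ideals, and it fixes $\mm$ and its powers.

\textsc{Step 2.} Let $I=(x^n,y^n)$. The ideal $\bar I$ has two generators, and $\mm^{2n}\subset\bar I\subset\mm^n$. So both ideals are generated by regular sequences, and
\[V=I^2/I^3,\qquad W=\bar I^2/\bar I^3\]
are free of rank $3$ over $A=R/I$ and $B=R/\bar I$. Step 1 gives an isomorphism $U\mapsto\bar U$ between their lattices of submodules, with $\overline{fU}=\bar f\,\bar U$ for $f\in R$. The elements of $P(V)$ are the cyclic submodules not contained in $\mm V$, so they correspond to the elements of $P(W)$. Let $\tau$ and $\Psi$ be given by Theorem~\ref{ftpg}.

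Choose a basis $e_1,e_2,e_3$ of $V$. For $f\in R$ we have
\[fAe_2=Ae_2\cap\bigl(Ae_1+A(e_1+fe_2)\bigr).\]
The lattice isomorphisms $U\mapsto\Psi(U)$ and $U\mapsto\bar U$ agree on the three members of $P(V)$ on the right, hence also on $fAe_2$. This means that $\tau(f)\Psi(Ae_2)=\bar f\,\Psi(Ae_2)$, and so $\tau(f)B=\bar fB$. Reducing modulo $\mm^n$, we obtain an automorphism $\sigma_n$ of $R/\mm^n$ such that $\sigma_n(f)$ and $\bar f$ generate the same ideal for every $f\in R$.

\textsc{Step 3.} By Lemma~\ref{unique}, all the $\sigma_n$ with $n\geq3j$ induce the same automorphism of $R/\mm^j$. These automorphisms are compatible as $j$ varies, and define $\sigma\in\Aut(R)$. For every $f$ and $j$ we have $(\sigma f)+\mm^j=(\bar f)+\mm^j$, so $(\sigma f)=(\bar f)$. Hence $\sigma$ and $\phi$ act in the same way on branches.

By Proposition~\ref{action}, the cylinders $\oN_{\sigma E}$ and $\oN_{\phi E}$ contain the same branches. By Lemma~\ref{primitive} they are equal. Therefore $\sigma E=\phi E$ for all $E\in\calE$.
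\end{proof}

\section{Applications}\label{applications}

\begin{proof}[Proof of Corollary B]
A ring automorphism $\sigma$ takes $\calE(C)$ to $\calE(\sigma C)$. By Theorem~\ref{main} it suffices to see that $\calE(C)$ determines $C$. If $\delta$ is a branch of $C$, then all the $E_n(\delta)$ belong to $\calE(C)$. Conversely, suppose that all the $E_n(\delta)$ belong to $\calE(C)$. Since $C$ has finitely many branches, one of them, say $\beta$, lies in $\oN_{E_n(\delta)}$ for all $n$. Then $\beta\cdot\delta=\infty$ and $\delta=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take a good resolution $Y\to X$ with non-empty exceptional divisor, and let $D$ be one of its components. The orders along $D$ of the non-zero elements of $\mathcal{O}_{X,O}$ generate $\ZZ$, so some $h\in\mathcal{O}_{X,O}$ has order $a>0$ prime to $p$. At a general point $P\in D$ there are formal coordinates $(x,y)$ such that $h=x^a$. We regard the divisors over $P$ as divisors over $X$. The map from arcs at $P$ to arcs of $X$ is continuous, so an adjacency over $(Y,P)$ is also an adjacency over $(X,O)$.

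Choose $q>a$, let $\gamma=(t^q,t^{q+1})$, and let $c$ be the constant of Lemma~\ref{tubes} for $\gamma$. Choose a multiple $m\geq q+2$ of $q$ such that $am+2+2c\leq q(m-q)$. Put
\[F=E_{am+2+c}(\gamma),\qquad\beta_1=(t^m,\,t^m+t^{m+1}),\qquad\beta_2=(t^m+t^{m+1},\,t^m),\]
and let $G_i=E_l(\beta_i)$ with $l$ large.

By Lemma~\ref{monomial}~(2) we have $\beta_1\in Z_{am+2+2c}(\gamma)\subset\oN_F$. By (\ref{member}), $F$ is adjacent to $G_1$.

On the other hand $\dot N_F\subset T_{am+2}(\gamma)$, so every $\xi\in\dot N_F$ satisfies $\ord_qh(\xi)\geq am+2$. This is a closed condition on the arcs of $X$. It fails for $\beta_2$, because $h(\beta_2)=t^{am}(1+t)^a$ has $\ord_q$ equal to $am+1$. Hence $F$ is not adjacent to $G_2$ over $X$.

Let $Y_i$ be obtained from $Y$ by blowing up the points of $F$ and of $G_i$, and let $F_i$ be the component of its exceptional divisor corresponding to $F$. The branches $\beta_1$ and $\beta_2$ are exchanged by $x\leftrightarrow y$, so their points have the same proximity relations. Their common tangent $x=y$ differs from the tangents of $D$ and of $\gamma$. Therefore the weighted dual graphs of $Y_1$ and $Y_2$ are isomorphic, by an isomorphism taking $(F_1,G_1)$ to $(F_2,G_2)$.
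\end{proof}

\end{document}
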